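\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\XX}{\mathbb X}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\PP}{\mathcal P}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Strong solutions to the total variation flow]{Strong solutions to the total variation flow with $L^1$ data on arbitrary open sets in metric measure spaces}
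\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove existence and uniqueness of solutions to the Neumann, Dirichlet and mixed problems for the total variation flow with $L^1$ initial data, on any open set of finite measure in a complete and separable metric measure space. No doubling condition, Poincar\'e inequality or boundary regularity is needed. The solutions are strong, that is, their time derivative is an integrable function. For nonhomogeneous Dirichlet conditions this removes a sign restriction which was present even in the Euclidean theory. The main tool is a sharp estimate of B\'enilan--Crandall type with a boundary term. On regular domains it allows every measurable boundary datum.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The total variation flow
\begin{equation}\label{eq:flow}
u_t=\dv\bigg(\frac{Du}{|Du|}\bigg)\qquad\text{in }(0,\infty)\times\Omega
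\end{equation}
goes back to the image restoration model of Rudin, Osher and Fatemi \cite{ROF}. On bounded Lipschitz domains in $\R^N$, its Neumann and Dirichlet problems were solved by Andreu, Ballester, Caselles and Maz\'on (\cite{ABCM0,ABCM}, see also \cite{ACM}). In their approach the quotient $Du/|Du|$ is represented by a bounded vector field, which is tied to $Du$ through the pairing of Anzellotti \cite{Anz}.

For initial data in $L^2$, the theory of Brezis \cite{Brezis} gives $u_t(t)\in L^2$. For initial data in $L^1$, the integrability of $u_t$ is derived from the homogeneity of the operator, by the method of B\'enilan and Crandall (\cite{BC1,BC2}; see \cite{HM} for operators of degree zero). A nonconstant Dirichlet datum destroys this homogeneity. Accordingly, the entropy solutions of \cite{ABCM} have a time derivative only in a dual sense, their uniqueness is proved by doubling of variables, and they are shown to be strong when the initial and boundary data are nonnegative. More recent Euclidean results concern infinite boundary values \cite{MP}, mixed conditions with $L^2$ data \cite{IMT}, and $L^1$ sources with zero boundary values \cite{LSe}.

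In metric measure spaces, variational solutions of the Dirichlet problem were constructed in \cite{BCC}. The description of solutions by vector fields is due to G\'orny and Maz\'on \cite{GM1,GM}, and \cite{GM} is our starting point. There, the Neumann problem is solved for initial data in $L^1$, and the Dirichlet problem for initial data in $L^2$ and integrable boundary data. The measure is doubling, a Poincar\'e inequality holds, and $\Omega$ is a bounded domain on which a trace theorem and the Gauss--Green formula of \cite{BCM,GM2} are available.

We improve the existence and uniqueness theorems of \cite{GM} in two directions. First, we remove the structural assumptions: $\Omega$ may be any open set of finite measure in a complete and separable metric measure space. Second, we solve the Dirichlet problem for all initial data in $L^1$, and we prove that the solution is strong whatever the sign of the data. The general result is Theorem \ref{thm:main}. In the setting of \cite{GM} it takes a more explicit form, Theorem \ref{thm:dirichlet}: the boundary datum $f$ may be any measurable real function, and
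\begin{equation}\label{eq:intro}
\int_\Omega j(u-tu_t)\,d\nu\le\int_\Omega j(u_0)\,d\nu+2t\int_{\partial\Omega}|j'(f)|\,d|D\chi_\Omega|_\nu
\end{equation}
for every convex $j\ge0$ with $j(0)=0$. The constant $2$ is optimal. Taking $j=|\cdot|$ leads to a bound for $\|u_t(t)\|_{L^1}$ which does not depend on $f$. As far as we know, both \eqref{eq:intro} and the existence of strong solutions without a sign condition are new even for a ball in $\R^N$.

As in \cite{BC1}, we compare $u(t)$ with $\lambda u(t/\lambda)$. These two solutions have different boundary data, so a boundary term appears. The new observation is that this term is the difference of the values of a single bounded function at the times $t/\lambda$ and $t$. Hence it telescopes when integrated in time.

The paper is organised as follows. Section \ref{sec:prelim} recalls the function spaces and the differential structure of Gigli, and sets up boundary conditions and Anzellotti pairings without traces. Section \ref{sec:general} treats arbitrary open sets: we characterise the subdifferential of the energy, prove the regularising effect, and then pass to $L^1$ data. Section \ref{sec:regular} specialises to domains with traces, compares the results with \cite{GM} and \cite{ABCM}, and shows that \eqref{eq:intro} is sharp.

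\section{Preliminaries}\label{sec:prelim}

Throughout, $(\XX,d)$ is a complete and separable metric space, $\nu$ is a nonnegative Radon measure on it, and $\Omega\subset\XX$ is open with $0<\nu(\Omega)<\infty$. The case $\Omega=\XX$ is allowed. We write $L^q=L^q(\Omega,\nu)$, with norm $\|\cdot\|_q$.

Let $\PP$ be the set of bounded, continuous, nondecreasing functions $p:\R\to\R$ which vanish at $0$ and are piecewise affine with finitely many pieces. It contains the truncations $T_k(\xi)=\max\{-k,\min\{\xi,k\}\}$, and every $p\in\PP$ satisfies $p\circ T_k=p$ for large $k$. We set $j_p(\xi)=\int_0^\xi p$. If $j:\R\to[0,\infty)$ is convex and $j(0)=0$, we denote by $j'$ its subgradient of least modulus. Piecewise affine interpolation on each half-line gives $p_n\in\PP$ such that
\begin{equation}\label{eq:japprox}
|p_n|\le|j'|,\qquad 0\le j_{p_n}\le j,\qquad j_{p_n}\to j\quad\text{pointwise}.
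\end{equation}

\subsection{Sobolev and BV spaces}

By $W^{1,1}(\Omega)$ we mean the Newtonian space (see \cite{HKST}), regarded as a subspace of $L^1$. The minimal $1$-weak upper gradient of $u$ is denoted by $g_u$. Following \cite{Mir}, the total variation of $u\in L^1$ on an open set $A\subset\Omega$ is
\[
|Du|_\nu(A)=\inf\Big\{\liminf_{n\to\infty}\int_A g_{u_n}\,d\nu:\ u_n\in\Lip_{\rm loc}(A),\ u_n\to u\text{ in }L^1(A,\nu)\Big\},
\]
and $u\in BV(\Omega)$ if $|Du|_\nu(\Omega)<\infty$. We use two facts, valid without further assumptions (see \cite{ADM}, and \cite{APS} for open subsets of complete spaces). For $u\in BV(\Omega)$, the set function $|Du|_\nu$ extends to a finite Borel measure on $\Omega$. Moreover, the infimum does not change if $\Lip_{\rm loc}(A)$ is replaced by $W^{1,1}(A)$.

Let $\Lip_0(\Omega)$ be the space of bounded Lipschitz functions whose support has positive distance from $\XX\setminus\Omega$. It contains the functions $\eta_m=\min\{1,(m\dist(\cdot,\XX\setminus\Omega)-1)^+\}$, which increase to $1$ on $\Omega$. Consequently, it is dense in $L^q(\Omega,\mu)$ for every finite Borel measure $\mu$ and every $q<\infty$.

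\subsection{The differential structure}

Let $L^1(T^*\Omega)$ be the cotangent module of Gigli \cite{Gig} generated by $W^{1,1}(\Omega)$. One takes formal sums $\sum_i\chi_{A_i}du_i$ over Borel partitions of $\Omega$, with the seminorm $\sum_i\int_{A_i}g_{u_i}\,d\nu$, and passes to the quotient and the completion. This uses only the locality and sublinearity of $u\mapsto g_u$. Each $\omega\in L^1(T^*\Omega)$ has a pointwise norm $|\omega|\in L^1$, and $\|\omega\|_1=\int_\Omega|\omega|\,d\nu$.

The differential $d:W^{1,1}(\Omega)\to L^1(T^*\Omega)$ is linear, $|du|=g_u$, and $du=0$ a.e.\ on each level set of $u$. We have $d(p(u))=p'(u)\,du$ for $p\in\PP$, and the Leibniz rule holds for bounded functions. The elements of the dual module $L^\infty(T\Omega)$ are called vector fields, and they satisfy $|\omega(X)|\le\|X\|_\infty|\omega|$. The pairing $\int_\Omega\omega(X)\,d\nu$ identifies $L^\infty(T\Omega)$ isometrically with the Banach dual of $L^1(T^*\Omega)$.

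\subsection{Boundary conditions and Anzellotti pairings}

Traces need not exist in our setting. As is customary for Dirichlet forms, we describe a boundary condition by the space of functions which satisfy its homogeneous version.

\begin{definition}
A linear subspace $V\subset W^{1,1}(\Omega)$ is \emph{admissible} if $\Lip_0(\Omega)\subset V$ and
\[
\varphi\in V,\quad\psi\in W^{1,1}(\Omega),\quad|\psi|\le|\varphi|\ \text{ a.e.}\quad\Longrightarrow\quad\psi\in V.
\]
We write $V_b=V\cap L^\infty$.
\end{definition}

The choice $V=W^{1,1}(\Omega)$ gives the Neumann condition. For $\Gamma\subset\partial\Omega$, the functions vanishing in some neighbourhood of $\Gamma$ give the Dirichlet condition on $\Gamma$ and the Neumann condition elsewhere. When traces exist, the functions with zero trace also form an admissible space. From now on, an admissible $V$ is fixed. For $p\in\PP$ and $\varphi,\psi\in W^{1,1}(\Omega)$ we have
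\begin{equation}\label{eq:ideal}
\varphi-\psi\in V\quad\Longrightarrow\quad p(\varphi)-p(\psi)\in V_b.
\end{equation}

The energy of $u\in L^1$ with boundary values $h\in W^{1,1}(\Omega)$ is
\[
\E(u,h)=\inf\Big\{\liminf_{n\to\infty}\|du_n\|_1:\ u_n\in h+V,\ u_n\to u\text{ in }L^1\Big\}.
\]
The functional $\E(\cdot,h)$ is convex and lower semicontinuous in $L^1$. Also, $\E(h,h)\le\|dh\|_1$ and $\E(\lambda u,\lambda h)=|\lambda|\E(u,h)$ for $\lambda\ne0$. Finally, $\E(u,h)\ge|Du|_\nu(\Omega)$, with equality if $V=W^{1,1}(\Omega)$.

\begin{lemma}\label{lem:recovery}
If $\E(u,h)<\infty$, there are $u_n\in h+V_b$ such that $u_n\to u$ in $L^1$ and a.e., and $\|du_n\|_1\to\E(u,h)$. If $u-h\in L^2$, we may require $\|u_n-u\|_2\to0$. If $u-h\in L^\infty$, we may require $\sup_n\|u_n-u\|_\infty<\infty$.
\end{lemma}

\begin{proof}
Take $\varphi_n\in V$ converging to $u-h$ in $L^1$ and a.e., with $\|d(h+\varphi_n)\|_1\to\E(u,h)$. For fixed $k$, the functions $T_k\varphi_n\in V_b$ converge to $T_k(u-h)$ in $L^2$. The differential of $h+T_k\varphi_n$ equals $d(h+\varphi_n)$ on $\{|\varphi_n|<k\}$ and $dh$ elsewhere. Thus
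\[
\limsup_{n\to\infty}\|d(h+T_k\varphi_n)\|_1\le\E(u,h)+\int_{\{|u-h|\ge k\}}|dh|\,d\nu .
\]
If $u-h$ is bounded, fix $k>\|u-h\|_\infty$. Otherwise let $k\to\infty$ and take a diagonal sequence.
\end{proof}

We call $(u_n)$ a \emph{recovery sequence} for $(u,h)$. For $r\in\{1,2\}$, let $\D_V^r$ be the space of $X\in L^\infty(T\Omega)$ for which there is a function $\dv_VX\in L^r$, necessarily unique, with
\begin{equation}\label{eq:div}
\int_\Omega\varphi\,\dv_VX\,d\nu=-\int_\Omega d\varphi(X)\,d\nu\qquad\text{for all }\varphi\in V_b.
\end{equation}
Note that \eqref{eq:div} includes the no-flux condition on the Neumann part of the boundary. Let $r'\in\{\infty,2\}$ be the conjugate exponent, and assume that
\begin{equation}\label{eq:comp}
X\in\D_V^r,\qquad u\in L^{r'},\qquad h\in W^{1,1}(\Omega)\cap L^{r'}.
\end{equation}
We then set
\[
[X;u,h]=\int_\Omega dh(X)\,d\nu-\int_\Omega(u-h)\dv_VX\,d\nu .
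\]
This expression is linear in $X$ and in the pair $(u,h)$. It plays the role of the total mass of the Euclidean pairing up to the boundary used in \cite{SS,KS}. If $\E(u,h)<\infty$ and $(u_n)$ is a recovery sequence, \eqref{eq:div} gives
\begin{equation}\label{eq:bound}
[X;u,h]=\lim_{n\to\infty}\int_\Omega du_n(X)\,d\nu\le\|X\|_\infty\,\E(u,h).
\end{equation}

\begin{definition}
We say that $X$ \emph{calibrates} $(u,h)$ if \eqref{eq:comp} holds for some $r\in\{1,2\}$, $\|X\|_\infty\le1$, and $[X;u,h]=\E(u,h)$.
\end{definition}

The next result relates this notion to the Anzellotti pairing. For doubling spaces with a Poincar\'e inequality, part (i) is proved in \cite{GM1,GM2}.

\begin{proposition}\label{prop:pairing}
Assume \eqref{eq:comp}.

{\rm(i)} If $u\in BV(\Omega)$, there is a unique finite signed measure $(X,Du)$ on $\Omega$ such that
\begin{equation}\label{eq:pairing}
\int_\Omega\eta\,d(X,Du)=-\int_\Omega u\,d\eta(X)\,d\nu-\int_\Omega u\,\eta\dv_VX\,d\nu\qquad\text{for all }\eta\in\Lip_0(\Omega).
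\end{equation}
It satisfies $|(X,Du)|\le\|X\|_\infty|Du|_\nu$, and it equals $du(X)\,\nu$ if $u\in W^{1,1}(\Omega)$.

{\rm(ii)} If $X$ calibrates $(u,h)$, then $u\in BV(\Omega)$ and $(X,Du)=|Du|_\nu$ as measures.

{\rm(iii)} If $V=W^{1,1}(\Omega)$ and $\|X\|_\infty\le1$, the converse of {\rm(ii)} holds.
\end{proposition}

\begin{proof}
Denote the right-hand side of \eqref{eq:pairing} by $\Lambda_u(\eta)$. For $\varphi\in W^{1,1}(\Omega)\cap L^{r'}$, test \eqref{eq:div} with $\eta T_k\varphi\in V_b$ and let $k\to\infty$. This gives $\Lambda_\varphi(\eta)=\int_\Omega\eta\,d\varphi(X)\,d\nu$.

(i) Apply Lemma \ref{lem:recovery} with $W^{1,1}(\Omega)$ in place of $V$. We obtain $u_n$ with $\|du_n\|_1\to|Du|_\nu(\Omega)$, while $\liminf_n\int_A|du_n|\,d\nu\ge|Du|_\nu(A)$ for all open $A\subset\Omega$. By the portmanteau theorem, $|du_n|\,\nu\to|Du|_\nu$ in duality with bounded continuous functions. Therefore
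\[
|\Lambda_u(\eta)|=\lim_{n\to\infty}\Big|\int_\Omega\eta\,du_n(X)\,d\nu\Big|\le\|X\|_\infty\int_\Omega|\eta|\,d|Du|_\nu .
\]
So $\Lambda_u$ extends to a bounded functional on $L^1(\Omega,|Du|_\nu)$, represented by a density bounded by $\|X\|_\infty$. Uniqueness follows from the density of $\Lip_0(\Omega)$.

(ii) We have $|Du|_\nu(\Omega)\le\E(u,h)<\infty$. Let $(u_n)$ be a recovery sequence for $(u,h)$. By \eqref{eq:bound}, the nonnegative functions $|du_n|-du_n(X)$ tend to zero in $L^1$. Using lower semicontinuity on the open superlevel sets of $\eta_m$, we get
\[
\Lambda_u(\eta_m)=\lim_{n\to\infty}\int_\Omega\eta_m|du_n|\,d\nu\ge\int_\Omega\eta_m\,d|Du|_\nu .
\]
Hence $(X,Du)(\Omega)\ge|Du|_\nu(\Omega)$, and (i) gives the claim.

(iii) Now the sequence used in (i) is a recovery sequence for $(u,h)$. By \eqref{eq:bound},
\[
\big|[X;u,h]-\Lambda_u(\eta_m)\big|\le\int_\Omega(1-\eta_m)\,d|Du|_\nu\longrightarrow0 .
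\]
Thus $[X;u,h]=(X,Du)(\Omega)=|Du|_\nu(\Omega)=\E(u,h)$.
\end{proof}

\section{The Total Variation Flow on Arbitrary Open Sets}\label{sec:general}

This section is devoted to the problem which is formally written as
\begin{equation}\label{eq:P}
\begin{cases}
u_t=\dv_V\Big(\dfrac{Du}{|Du|_\nu}\Big)&\text{in }(0,\infty)\times\Omega,\\[6pt]
u(t)-h\in V&\text{for }t>0,\\[2pt]
u(0)=u_0&\text{in }\Omega.
\end{cases}
\end{equation}
We solve it first for data in $L^2$. The estimate obtained for these solutions then allows us to pass to data in $L^1$.

\subsection{Weak solutions}

Fix $h\in W^{1,1}(\Omega)\cap L^2$, and let $\mathcal F_h$ be the restriction of $\E(\cdot,h)$ to $L^2$. It is convex, lower semicontinuous, and finite on the dense set $h+V_b$.

\begin{definition}
We write $(u,v)\in\mathcal A_h$ if $u,v\in L^2$ and there is $X\in\D_V^2$ which calibrates $(u,h)$ and satisfies $-\dv_VX=v$.
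\end{definition}

As in \cite{GM}, the vector field will be found by duality. We apply the Hahn--Banach theorem directly in the cotangent module, so that no trace operator is involved. A dual description of the total variation on general spaces, in terms of derivations, was given in \cite{DM}.

\begin{theorem}\label{thm:subdiff}
We have $\partial\mathcal F_h=\mathcal A_h$, and the domain of $\mathcal A_h$ is dense in $L^2$. Moreover, for every $u\in L^2$,
\begin{equation}\label{eq:dual}
\E(u,h)=\sup\big\{[X;u,h]:\ X\in\D_V^2,\ \|X\|_\infty\le1\big\}.
\end{equation}
\end{theorem}

\begin{proof}
Suppose that $v\in L^2$ and $c\in\R$ satisfy
\begin{equation}\label{eq:minorant}
\mathcal F_h(z)\ge c+\int_\Omega v(z-h)\,d\nu\qquad\text{for all }z\in L^2 .
\end{equation}
We claim that there is $X\in\D_V^2$ with $\|X\|_\infty\le1$, $-\dv_VX=v$ and $\int_\Omega dh(X)\,d\nu\ge c$.

For $\varphi\in V_b$, \eqref{eq:minorant} gives $\|dh+d\varphi\|_1-\int_\Omega v\varphi\,d\nu\ge c$. Replacing $\varphi$ by $\lambda\varphi$ and letting $\lambda\to\infty$, we get $\int_\Omega v\varphi\,d\nu\le\|d\varphi\|_1$. Hence
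\[
Q(\omega)=\inf_{\varphi\in V_b}\Big\{\|\omega+d\varphi\|_1-\int_\Omega v\varphi\,d\nu\Big\}
\]
satisfies $|Q(\omega)|\le\|\omega\|_1$ on $L^1(T^*\Omega)$. It is sublinear because $V_b$ is a linear space. Furthermore, $Q(dh)\ge c$, and $Q(d\varphi)\le\int_\Omega v\varphi\,d\nu$ for $\varphi\in V_b$. By the Hahn--Banach theorem there is a linear functional $\ell\le Q$ with $\ell(dh)=Q(dh)$. It is represented by a vector field $X$ with $\|X\|_\infty\le1$. Applying $\ell\le Q$ to $\pm d\varphi$ gives $\ell(d\varphi)=\int_\Omega v\varphi\,d\nu$. This proves the claim.

For this $X$, the right-hand side of \eqref{eq:minorant} is at most $[X;z,h]$, which is at most $\mathcal F_h(z)$ by \eqref{eq:bound}. Since $\mathcal F_h$ is the supremum of its continuous affine minorants, \eqref{eq:dual} follows. If $v\in\partial\mathcal F_h(u)$, we can choose $c$ so that \eqref{eq:minorant} is an equality at $z=u$. Then $X$ calibrates $(u,h)$, so $(u,v)\in\mathcal A_h$. Conversely, if $(u,v)\in\mathcal A_h$ with vector field $X$, then
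\[
\mathcal F_h(z)\ge[X;z,h]=\mathcal F_h(u)+\int_\Omega v(z-u)\,d\nu\qquad\text{for all }z\in L^2 .
\]
Finally, the domains of $\partial\mathcal F_h$ and $\mathcal F_h$ have the same closure \cite[Proposition 2.11]{Brezis}.
\end{proof}

\begin{definition}
Let $u_0\in L^2$. A \emph{weak solution} of \eqref{eq:P} is a function $u\in C([0,\infty);L^2)\cap W^{1,1}_{\rm loc}((0,\infty);L^2)$ with $u(0)=u_0$ such that, for a.e.\ $t>0$, some $X(t)\in\D_V^2$ calibrates $(u(t),h)$ and satisfies $\dv_VX(t)=u'(t)$.
\end{definition}

By Theorem \ref{thm:subdiff}, weak solutions are exactly the trajectories of the gradient flow of $\mathcal F_h$. So \cite[Theorem 3.2]{Brezis} yields the following result.

\begin{theorem}\label{thm:weak}
For all $u_0\in L^2$ and $h\in W^{1,1}(\Omega)\cap L^2$, problem \eqref{eq:P} has exactly one weak solution.
\end{theorem}

\subsection{The regularising effect}

We need to compare functions with different boundary values. Inequality \eqref{eq:contraction} below is a version, for pairs $(u,h)$, of the criterion for complete accretivity in \cite{BC2}.

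\begin{lemma}\label{lem:kato}
{\rm(i)} Let $X$ calibrate $(u,h)$ and let $\tilde X$ calibrate $(\tilde u,\tilde h)$. Let $p\in\PP$, $\rho\in W^{1,1}(\Omega)$ and $\psi\in p(h-\tilde h-\rho)+V_b$. Then
\begin{equation}\label{eq:kato}
\int_\Omega\big(p(u-\tilde u-\rho)-\psi\big)\dv_V(X-\tilde X)\,d\nu\le\int_\Omega d\psi(X-\tilde X)\,d\nu+2\Lip(p)\|d\rho\|_1 .
\end{equation}

{\rm(ii)} If $X$ calibrates $(u,h)$, then it calibrates $(T_ku,T_kh)$ for every $k>0$.
\end{lemma}

\begin{proof}
(i) By scaling $p$ and $\psi$ we may assume that $\Lip(p)=1$, the case $p=0$ being \eqref{eq:div}. By \eqref{eq:div} we may also assume that $\psi=p(h-\tilde h-\rho)$. Put $\zeta=p(u-\tilde u-\rho)$. Take recovery sequences $(u_n)$ and $(\tilde u_n)$ for the two pairs, and let $\zeta_n=p(u_n-\tilde u_n-\rho)$. Then $\zeta_n\to\zeta$ in $L^1$, and $\zeta_n\in\psi+V_b$ by \eqref{eq:ideal}. Since $d\zeta_n=\theta_n(du_n-d\tilde u_n-d\rho)$ with $0\le\theta_n\le1$, we have
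\[
|d(u_n-\zeta_n)|+|d(\tilde u_n+\zeta_n)|\le|du_n|+|d\tilde u_n|+2|d\rho| .
\]
Integrating and letting $n\to\infty$,
\begin{equation}\label{eq:contraction}
\E(u-\zeta,h-\psi)+\E(\tilde u+\zeta,\tilde h+\psi)\le\E(u,h)+\E(\tilde u,\tilde h)+2\|d\rho\|_1 .
\end{equation}
The functions $\zeta$ and $\psi$ are bounded. So, by \eqref{eq:bound}, the left-hand side is at least
\[
[X;u-\zeta,h-\psi]+[\tilde X;\tilde u+\zeta,\tilde h+\psi]=\E(u,h)+\E(\tilde u,\tilde h)-[X-\tilde X;\zeta,\psi].
\]
Thus $-[X-\tilde X;\zeta,\psi]\le2\|d\rho\|_1$, which is \eqref{eq:kato}.

(ii) Take $\tilde u=\tilde h=\rho=0$ and $p=T_k$ in \eqref{eq:contraction}. We get
\[
\E(u-T_ku,h-T_kh)+\E(T_ku,T_kh)\le[X;u-T_ku,h-T_kh]+[X;T_ku,T_kh].
\]
By \eqref{eq:bound}, each term on the right is at most the corresponding term on the left. So equality holds for both.
\end{proof}

For a curve $u$ in $L^1$ and $0<s<t$, we write
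\[
w_u(s,t)=\frac{t\,u(s)-s\,u(t)}{t-s}.
\]
If $u$ is differentiable at $t$, then $w_u(s,t)\to u(t)-tu'(t)$ in $L^1$ as $s\uparrow t$. The following estimate is the key step of the paper.

\begin{proposition}\label{prop:reg}
Let $u$ be a weak solution of \eqref{eq:P}. For all $p\in\PP$, $\psi\in L^\infty$ and $0<s<t$, the function $w=w_u(s,t)$ satisfies
\begin{equation}\label{eq:reg}
\int_\Omega\big(j_p(w)-\psi w\big)\,d\nu\le\int_\Omega\big(j_p(u_0)-\psi u_0\big)\,d\nu+2s\,\E(\psi,p(h)).
\end{equation}
For a.e.\ $t>0$, the same holds with $s=t$ and $w=u(t)-tu'(t)$.
\end{proposition}

\begin{proof}
The last assertion follows by letting $s\uparrow t$. By Lemma \ref{lem:recovery}, it is enough to prove \eqref{eq:reg} for $\psi\in p(h)+V_b$, with $M=\|d\psi\|_1$ in place of $\E(\psi,p(h))$. Let $\lambda=t/s>1$ and
\[
z(\tau)=\frac{\lambda u(\tau/\lambda)-u(\tau)}{\lambda-1},\qquad
\Phi(\tau)=\int_\Omega\big(j_p(z(\tau))-\psi z(\tau)\big)\,d\nu .
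\]
Then $z(0)=u_0$ and $z(t)=w$. The function $\Phi$ is continuous on $[0,\infty)$ and locally absolutely continuous on $(0,\infty)$.

For a.e.\ $\tau$, choose a vector field $X(\tau)$ as in the definition of a weak solution, and put $\beta(\tau)=\int_\Omega d\psi(X(\tau))\,d\nu$. Then $|\beta|\le M$; we will not need $\beta$ to be measurable. By homogeneity, $X(\tau/\lambda)$ calibrates $(\lambda u(\tau/\lambda),\lambda h)$. Apply \eqref{eq:kato} to this pair and to $(u(\tau),h)$, with $\rho=0$ and with the function $p(\cdot/(\lambda-1))$. Our $\psi$ is allowed there, because $(\lambda h-h)/(\lambda-1)=h$. We obtain
\[
(\lambda-1)\Phi'(\tau)=\int_\Omega\big(p(z(\tau))-\psi\big)\big(u'(\tau/\lambda)-u'(\tau)\big)\,d\nu\le\beta(\tau/\lambda)-\beta(\tau)
\]
for a.e.\ $\tau>0$. For a.e.\ $\tau$, this inequality holds at all the points $\lambda^{-i}\tau$, $i\ge0$. Writing $\beta_i=\beta(\lambda^{-i}\tau)$ and summing by parts,
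\begin{align*}
(\lambda-1)\sum_{i=0}^{n-1}\lambda^{-i}\Phi'(\lambda^{-i}\tau)&\le\sum_{i=0}^{n-1}\lambda^{-i}(\beta_{i+1}-\beta_i)\\
&=-\beta_0+\sum_{i=1}^{n-1}(\lambda^{1-i}-\lambda^{-i})\beta_i+\lambda^{1-n}\beta_n\le2M .
\end{align*}
Integration over $\tau\in(s,t)=(t/\lambda,t)$ gives
\[
\Phi(t)-\Phi(\lambda^{-n}t)\le\frac{2M(t-s)}{\lambda-1}=2Ms .
\]
It remains to let $n\to\infty$.
\end{proof}

\subsection{Entropy solutions}

For data in $L^1$ the conditions are imposed on truncations, as in \cite{ABCM0,GM}. We truncate the boundary values as well. A \emph{boundary datum} is a measurable function $h:\Omega\to[-\infty,\infty]$ such that $T_kh\in W^{1,1}(\Omega)$ for all $k>0$. In this case $p(h)\in W^{1,1}(\Omega)$ for all $p\in\PP$.

\begin{definition}\label{def:entropy}
Let $u_0\in L^1$ and let $h$ be a boundary datum. An \emph{entropy solution} of \eqref{eq:P} is a function
\[
u\in C([0,\infty);L^1)\cap W^{1,1}_{\rm loc}((0,\infty);L^1)
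\]
with $u(0)=u_0$ and the following property. For a.e.\ $t>0$ there is $X(t)\in\D_V^1$ which satisfies $\dv_VX(t)=u'(t)$ and calibrates $(T_ku(t),T_kh)$ for all $k>0$.
\end{definition}

Thus entropy solutions are strong by definition. By Proposition \ref{prop:pairing}, they satisfy
\[
T_ku(t)\in BV(\Omega),\qquad(X(t),DT_ku(t))=|DT_ku(t)|_\nu\quad\text{as measures},
\]
and in the Neumann case this, together with $\|X(t)\|_\infty\le1$, is equivalent to the calibration condition. By Lemma \ref{lem:kato}(ii), every weak solution is an entropy solution.

\begin{proposition}\label{prop:comparison}
Let $u$ and $\tilde u$ be entropy solutions with data $(u_0,h)$ and $(\tilde u_0,\tilde h)$. If $(T_kh-T_k\tilde h)^+\in V$ for all $k>0$, then
\begin{equation}\label{eq:comparison}
\|(u(t)-\tilde u(t))^+\|_q\le\|(u_0-\tilde u_0)^+\|_q\qquad\text{for all }t>0,\ 1\le q\le\infty .
\end{equation}
In particular, entropy solutions are unique.
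\end{proposition}

\begin{proof}
Let $p\in\PP$ vanish on $(-\infty,0]$. Then $p(T_kh-T_k\tilde h)\in V_b$, so we may take $\psi=\rho=0$ in \eqref{eq:kato}. For a.e.\ $t$ this gives $\int_\Omega p(T_ku-T_k\tilde u)(u'-\tilde u')\,d\nu\le0$. Letting $k\to\infty$, we see that $\int_\Omega j_p(u-\tilde u)\,d\nu$ is nonincreasing in time. For $q<\infty$, we conclude by \eqref{eq:japprox} with $j(\xi)=(\xi^+)^q$ and Fatou's lemma. The case $q=\infty$ follows in the limit.
\end{proof}

Existence will be deduced from the following criterion.

\begin{lemma}\label{lem:limit}
Let $u_0\in L^1$ and let $h$ be a boundary datum. Let $u_n$ be the weak solution with data $(T_nu_0,T_nh)$, and set $w_n(t)=u_n(t)-tu_n'(t)$. Assume that, for all $0<a<b$,

{\rm(A)} $(u_n)$ is a Cauchy sequence in $C([0,b];L^1)$;

{\rm(B)} $(w_n)$ is uniformly integrable on $(a,b)\times\Omega$.

\noindent Then $u=\lim_nu_n$ is an entropy solution with data $(u_0,h)$, and the conclusions of Proposition \ref{prop:reg} hold for it.
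\end{lemma}

\begin{proof}
Fix $0<a<b$. The functions $u_n'=(u_n-w_n)/t$ are uniformly integrable on $(a,b)\times\Omega$. By the Dunford--Pettis theorem, $u\in W^{1,1}((a,b);L^1)$ and $u_n'\rightharpoonup u'$ in $L^1((a,b)\times\Omega)$. For fixed $k$, the functions $T_ku_n-T_ku$ are bounded and tend to zero in measure. Hence, again by uniform integrability,
\[
e_{n,k}(t)=\int_\Omega|T_ku_n(t)-T_ku(t)|\,|u_n'(t)|\,d\nu\longrightarrow0\qquad\text{in }L^1(a,b).
\]
Pass to a subsequence such that $e_{n,k}(t)\to0$ for a.e.\ $t$ and all $k\in\N$. By Mazur's lemma, there are finite convex combinations $\sum_{n\ge m}\alpha_{m,n}u_n'$ of terms of this subsequence which converge to $u'$ strongly. We may assume that they converge in $L^1$ for a.e.\ $t$.

Fix $t$ at which all these convergences hold and all the $u_n$ satisfy the equation, with vector fields $X_n$. For $n\ge k$, Lemma \ref{lem:kato}(ii) shows that $X_n$ calibrates $(T_ku_n(t),T_kh)$. Therefore
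\[
[X_n;T_ku(t),T_kh]\ge\E(T_ku_n(t),T_kh)-e_{n,k}(t).
\]
Let $Y_m=\sum_{n\ge m}\alpha_{m,n}X_n$. By lower semicontinuity of the energy,
\begin{equation}\label{eq:liminf}
\liminf_{m\to\infty}\,[Y_m;T_ku(t),T_kh]\ge\E(T_ku(t),T_kh)\qquad\text{for all }k\in\N .
\end{equation}
Let $X$ be a weak$^*$ cluster point of $(Y_m)$ in the unit ball of $L^\infty(T\Omega)$. Since $\dv_VY_m\to u'(t)$ in $L^1$, we have $X\in\D_V^1$ and $\dv_VX=u'(t)$. For the same reason, $[X;T_ku(t),T_kh]$ is a cluster point of the sequence in \eqref{eq:liminf}. In view of \eqref{eq:bound}, $X$ calibrates $(T_ku(t),T_kh)$ for all $k\in\N$. By Lemma \ref{lem:kato}(ii), it does so for all $k>0$.

Finally, for $p\in\PP$ we have $p(T_nh)=p(h)$ when $n$ is large. So \eqref{eq:reg} passes to the limit for $s<t$, and then we let $s\uparrow t$.
\end{proof}

We can now prove the main result. Recall that nothing is assumed about the open set $\Omega$ except that its measure is finite.

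\begin{theorem}\label{thm:main}
Let $V$ be admissible. For all $u_0\in L^1$ and $h\in W^{1,1}(\Omega)$, problem \eqref{eq:P} has exactly one entropy solution $u$. It obeys the comparison principle of Proposition \ref{prop:comparison} and the estimates of Proposition \ref{prop:reg}. If $u_0,h\in L^2$, it is the weak solution. If $u_0,h\ge0$, then $u'(t)\le u(t)/t$ for a.e.\ $t>0$.
\end{theorem}

\begin{proof}
We check the assumptions of Lemma \ref{lem:limit}. Fix $0<a<b$.

\emph{Step 1: condition} (A). Let $J=j_{T_1}$ and $\rho=T_mh-T_nh$. Apply \eqref{eq:kato} to $(u_m(t),T_mh)$ and $(u_n(t),T_nh)$, with $p=T_1$ and $\psi=0$, and integrate in time. Since $J(\xi)\le|\xi|$, we get
\[
\sup_{t\le b}\int_\Omega J(u_m(t)-u_n(t)-\rho)\,d\nu\le\|T_mu_0-T_nu_0\|_1+\|\rho\|_1+2b\|d\rho\|_1 .
\]
The right-hand side tends to zero as $m,n\to\infty$, because $h\in W^{1,1}(\Omega)$. By Jensen's inequality,
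\begin{equation}\label{eq:jensen}
J\Big(\frac{\|z\|_1}{\nu(\Omega)}\Big)\le\frac1{\nu(\Omega)}\int_\Omega J(z)\,d\nu\qquad\text{for }z\in L^1,
\end{equation}
and (A) follows.

\emph{Step 2: one-sided bounds.} For $k\in\N$, set
\[
\varepsilon_k=\int_\Omega(|u_0|-k)^+\,d\nu+\int_{\{|h|>k\}}\big(|u_0|+|h|+1+2b\,|dh|\big)\,d\nu .
\]
This sequence decreases to zero. Let $n\ge k+1$, $p(\xi)=\min\{(\xi-k)^+,1\}$ and $\psi=p(h)=p(T_nh)$. Then $\E(\psi,\psi)\le\int_{\{|h|>k\}}|dh|\,d\nu$. Write $\xi^-=\max\{-\xi,0\}$. Since $(\xi-k-1)^+\le j_p(\xi)\le(\xi-k)^+$, for all $\xi\in\R$ we have
\begin{align*}
(1-\psi)(\xi-k-1)^++\psi\,\xi^-&\le j_p(\xi)-\psi\,(\xi-k-1)\\
&\le(|\xi|-k)^++\chi_{\{|h|>k\}}(|\xi|+|h|+1).
\end{align*}
Apply Proposition \ref{prop:reg} to $u_n$ and add $(k+1)\int_\Omega\psi\,d\nu$ to both sides. For a.e.\ $t<b$ we obtain
\begin{equation}\label{eq:plus}
\int_{\{h\le k\}}(w_n(t)-k-1)^+\,d\nu+\int_{\{h\ge k+1\}}w_n(t)^-\,d\nu\le\varepsilon_k .
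\end{equation}
The same argument for $-u_n$, which has data $(-T_nu_0,-T_nh)$, gives
\begin{equation}\label{eq:minus}
\int_{\{h\ge-k\}}(-w_n(t)-k-1)^+\,d\nu+\int_{\{h\le-k-1\}}w_n(t)^+\,d\nu\le\varepsilon_k .
\end{equation}

\emph{Step 3: condition} (B). Let $n\ge k+2$ and $A_k=\{|h|\ge k+1\}$. By \eqref{eq:plus} and \eqref{eq:minus}, used with $k+1$ and with $k$ respectively,
\[
\int_{\Omega\setminus A_k}(|w_n(t)|-k-2)^+\,d\nu\le2\varepsilon_k,\qquad\int_{A_k}(w_n(t)\sign h)^-\,d\nu\le2\varepsilon_k .
\]
On $A_k$ only one sign is controlled, and we recover the other by integrating in time. On this set $|w_n|=w_n\sign h+2(w_n\sign h)^-$, where $\sign h$ does not depend on $t$. Also $w_n/t^2=-(u_n/t)'$. Hence
\[
\int_a^b\!\!\int_\Omega(|w_n|-k-2)^+\,d\nu\,\frac{dt}{t^2}\le\frac1a\Big(6\varepsilon_k+\int_{A_k}\big(|u_n(a)|+|u_n(b)|\big)\,d\nu\Big).
\]
By Step 1, the sequences $u_n(a)$ and $u_n(b)$ converge in $L^1$. Since $\nu(A_k)\to0$, it follows that
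\[
\lim_{k\to\infty}\limsup_{n\to\infty}\int_a^b\!\!\int_\Omega(|w_n|-k)^+\,d\nu\,dt=0 .
\]
Each $w_n$ is integrable on $(a,b)\times\Omega$, so this is (B).

Lemma \ref{lem:limit} now gives existence and the estimates, and Proposition \ref{prop:comparison} gives uniqueness. Since weak solutions are entropy solutions, the two notions agree for data in $L^2$. If $u_0,h\ge0$, take $p=\min\{T_1,0\}$ and $\psi=0$ in \eqref{eq:reg}. The right-hand side vanishes, so $u(t)-tu'(t)\ge0$.
\end{proof}

\section{The Dirichlet Problem on Regular Domains}\label{sec:regular}

We now consider the problem
\begin{equation}\label{eq:D}
\begin{cases}
u_t=\dv\Big(\dfrac{Du}{|Du|_\nu}\Big)&\text{in }(0,\infty)\times\Omega,\\[6pt]
u=f&\text{on }(0,\infty)\times\partial\Omega,\\[2pt]
u(0)=u_0&\text{in }\Omega
\end{cases}
\end{equation}
on domains where traces exist. The trace $T_\Omega u(x)$ at $x\in\partial\Omega$ is the number for which the average of $|u-T_\Omega u(x)|$ over $\Omega\cap B(x,\delta)$ tends to zero with $\delta$. It commutes with composition by Lipschitz functions. We assume that $\sigma=|D\chi_\Omega|_\nu$ is finite, and we take for $V$ the space of functions in $W^{1,1}(\Omega)$ whose trace is zero $\sigma$-a.e. This space is admissible, and $\dv_V$ is the operator $\dv_0$ of \cite{GM}. We also assume the following three properties.

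\begin{enumerate}
\item[(T1)] The operator $T_\Omega:BV(\Omega)\to L^1(\partial\Omega,\sigma)$ is well defined, linear and bounded, and it maps $W^{1,1}(\Omega)$ onto $L^1(\partial\Omega,\sigma)$.
\item[(T2)] Every $X\in\D_V^r$, $r\in\{1,2\}$, has an inner normal trace $(X\cdot\nu_\Omega)^-\in L^\infty(\partial\Omega,\sigma)$, of norm at most $\|X\|_\infty$, such that for all $u\in BV(\Omega)\cap L^{r'}$
\[
\int_\Omega u\dv_0X\,d\nu+(X,Du)(\Omega)=-\int_{\partial\Omega}T_\Omega u\,(X\cdot\nu_\Omega)^-\,d\sigma .
\]
\item[(T3)] For $f\in L^1(\partial\Omega,\sigma)$, the functional
\[
\mathcal{TV}_f(u)=|Du|_\nu(\Omega)+\int_{\partial\Omega}|T_\Omega u-f|\,d\sigma,
\]
extended by $+\infty$ outside $BV(\Omega)$, is lower semicontinuous on $L^2$.
\end{enumerate}

For bounded Lipschitz domains in $\R^N$ these properties are classical (see \cite{Anz,ACM}). They also hold in the setting of \cite{GM}, that is, for a bounded regular domain $\Omega$ in a doubling space with a weak $(1,1)$-Poincar\'e inequality, when $\Omega$ and $\XX\setminus\overline\Omega$ satisfy the hypotheses of \cite[Theorem 2.4]{GM}. There, (T1) comes from \cite{LS,MSS}, while (T2) and (T3) come from \cite{BCM,GM2}; see \cite[Theorem 2.11 and Proposition 4.1]{GM}.

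\begin{proposition}\label{prop:identify}
Let $u\in L^2$, $h\in W^{1,1}(\Omega)\cap L^2$ and $f=T_\Omega h$. Then $\E(u,h)=\mathcal{TV}_f(u)$. If \eqref{eq:comp} holds and $\|X\|_\infty\le1$, then $X$ calibrates $(u,h)$ if and only if $u\in BV(\Omega)$,
\[
(X,Du)=|Du|_\nu\quad\text{as measures},\qquad(X\cdot\nu_\Omega)^-\in\sign(T_\Omega u-f)\quad\sigma\text{-a.e.},
\]
where $\sign(0)=[-1,1]$.
\end{proposition}

\begin{proof}
Along a recovery sequence we have $\mathcal{TV}_f(u_n)\le\|du_n\|_1$. So (T3) gives $\mathcal{TV}_f(u)\le\E(u,h)$. Now let $u\in BV(\Omega)$ and $\|X\|_\infty\le1$, and assume \eqref{eq:comp}. Applying (T2) to $u$ and to $h$, and using Proposition \ref{prop:pairing}(i), we get
\begin{equation}\label{eq:green}
[X;u,h]=(X,Du)(\Omega)+\int_{\partial\Omega}(T_\Omega u-f)(X\cdot\nu_\Omega)^-\,d\sigma\le\mathcal{TV}_f(u).
\end{equation}
By \eqref{eq:dual}, $\E(u,h)\le\mathcal{TV}_f(u)$. Finally, $X$ calibrates $(u,h)$ exactly when equality holds in \eqref{eq:green}, and this is equivalent to the two stated conditions.
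\end{proof}

\begin{definition}\label{def:D}
Let $u_0\in L^1$ and let $f:\partial\Omega\to\R$ be $\sigma$-measurable. An \emph{entropy solution} of \eqref{eq:D} is a function $u\in C([0,\infty);L^1)\cap W^{1,1}_{\rm loc}((0,\infty);L^1)$ with $u(0)=u_0$ and the following property. For a.e.\ $t>0$ there is $X(t)\in\D_V^1$ with $\|X(t)\|_\infty\le1$ such that, for all $k>0$, we have $T_ku(t)\in BV(\Omega)$ and
\begin{gather*}
\dv_0X(t)=u'(t)\quad\text{in }\Omega;\\
(X(t),DT_ku(t))=|DT_ku(t)|_\nu\quad\text{as measures};\\
(X(t)\cdot\nu_\Omega)^-\in\sign\big(T_\Omega(T_ku(t))-T_kf\big)\quad\sigma\text{-a.e.\ on }\partial\Omega .
\end{gather*}
\end{definition}

\begin{theorem}\label{thm:dirichlet}
For every $u_0\in L^1$ and every $\sigma$-measurable $f:\partial\Omega\to\R$, problem \eqref{eq:D} has exactly one entropy solution $u$. If $\tilde u$ is the solution with data $(\tilde u_0,\tilde f)$ and $f\le\tilde f$, then \eqref{eq:comparison} holds. For a.e.\ $t>0$ and every convex $j:\R\to[0,\infty)$ with $j(0)=0$,
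\begin{equation}\label{eq:sharp}
\int_\Omega j\big(u(t)-tu'(t)\big)\,d\nu\le\int_\Omega j(u_0)\,d\nu+2t\int_{\partial\Omega}|j'(f)|\,d\sigma .
\end{equation}
Moreover, for a.e.\ $t>0$,
\begin{equation}\label{eq:L1}
\|u'(t)\|_1\le\frac{2\|u_0\|_1}{t}+3\,\sigma(\{f\ne0\}).
\end{equation}
\end{theorem}

\begin{proof}
By (T1) and truncation, there is $H\in W^{1,1}(\Omega)$ with $|H|\le\pi/2$ and $T_\Omega H=\arctan f$. Set $h=\tan H$, with values in $[-\infty,\infty]$. Each $T_kh$ is a Lipschitz function of $H$. So $h$ is a boundary datum, and $T_\Omega(T_kh)=T_kf$. By Proposition \ref{prop:identify}, Definitions \ref{def:entropy} and \ref{def:D} are equivalent for this $h$. If $f\le\tilde f$, then $(T_kh-T_k\tilde h)^+$ has zero trace. Thus comparison and uniqueness follow from Proposition \ref{prop:comparison}.

Let $u_n$ and $w_n$ be as in Lemma \ref{lem:limit}. By Proposition \ref{prop:identify},
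\begin{equation}\label{eq:zero}
\E(0,g)=\int_{\partial\Omega}|T_\Omega g|\,d\sigma\qquad\text{for }g\in W^{1,1}(\Omega)\cap L^\infty .
\end{equation}
For $m\ge n$, apply \eqref{eq:kato} to $(u_m(t),T_mh)$ and $(u_n(t),T_nh)$ with $p=T_1$ and $\rho=0$. Let $\psi$ run through a recovery sequence for $(0,T_1(T_mh-T_nh))$. In the limit, by \eqref{eq:zero},
\[
\frac{d}{dt}\int_\Omega j_{T_1}(u_m-u_n)\,d\nu\le2\int_{\partial\Omega}|T_1(T_mf-T_nf)|\,d\sigma\le2\sigma(\{|f|>n\}).
\]
The right-hand side tends to zero, so \eqref{eq:jensen} gives (A). Next, apply Proposition \ref{prop:reg} to $u_n$, with $p=T_{k+1}-T_k$ and $\psi=0$. By \eqref{eq:zero},
\[
\int_\Omega(|w_n(t)|-k-1)^+\,d\nu\le\int_\Omega(|u_0|-k)^+\,d\nu+2t\,\sigma(\{|f|>k\}),
\]
which gives (B). Hence the entropy solution exists and satisfies the estimates of Proposition \ref{prop:reg}. With $\psi=0$ and \eqref{eq:zero}, they give \eqref{eq:sharp} for $j=j_p$ at every $t$ where $u$ is differentiable. The general case follows from \eqref{eq:japprox} and Fatou's lemma.

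Finally, apply \eqref{eq:kato} to $(u_n(t),T_nh)$ and $(0,0)$, with $\tilde X=0$, $\rho=0$ and $p=T_\varepsilon/\varepsilon$. Choosing $\psi$ as above, we get $\frac{d}{dt}\int_\Omega j_p(u_n)\,d\nu\le\sigma(\{f\ne0\})$. Integrating, and letting $\varepsilon\to0$ and $n\to\infty$,
\[
\|u(t)\|_1\le\|u_0\|_1+t\,\sigma(\{f\ne0\}).
\]
Together with \eqref{eq:sharp} for $j=|\cdot|$, this proves \eqref{eq:L1}.
\end{proof}

We close by comparing these results with the earlier ones and discussing the constants.

\begin{remark}
Every $f\in L^1(\partial\Omega,\sigma)$ is the trace of some $h\in W^{1,1}(\Omega)\cap L^2$. Indeed, let $f_k=T_kf-T_{k-1}f$ for $k\ge1$, so that $\sum_k|f_k|=|f|$. By (T1), \eqref{eq:zero} and Lemma \ref{lem:recovery}, there are $h_k\in W^{1,1}(\Omega)$ with trace $f_k$, $\|h_k\|_2\le2^{-k}$ and $\|dh_k\|_1\le\int_{\partial\Omega}|f_k|\,d\sigma+2^{-k}$. We take $h=\sum_kh_k$.

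By Proposition \ref{prop:identify}, the results of Section \ref{sec:general} therefore contain \cite[Theorems 4.3 and 4.7]{GM}. For the choice $V=W^{1,1}(\Omega)$, (T1) and (T2) show that $\D_V^r$ consists of the fields with $\dv_0X\in L^r$ and zero normal trace. So, by Proposition \ref{prop:pairing}, we also recover the weak and entropy solutions of the Neumann problem in \cite{GM}. In both cases, Sobolev regularity in time is understood locally in $(0,\infty)$, which is what the semigroup theorems used in \cite{GM} provide for general data.

On a bounded Lipschitz domain in $\R^N$ with $f\in L^1(\partial\Omega)$, the semigroup of \cite{ABCM} is the continuous extension to $L^1$ of the gradient flow of $\mathcal{TV}_f$. By \eqref{eq:comparison}, the same is true of the flow in Theorem \ref{thm:dirichlet}. Hence all the semigroup solutions of \cite{ABCM} are strong.
\end{remark}

\begin{remark}
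The constant $2$ in \eqref{eq:sharp} cannot be lowered. Let $\Omega=(0,2)\subset\R$, $f(0)=0$, $f(2)=1$ and $u_0=3\chi_{(0,1)}$. For $0<t<1$ the solution is
\[
u(t)=(3-2t)\,\chi_{(0,1)}+\min\{2t,1\}\,\chi_{(1,2)} .
\]
The vector field is $1-2x$ on $(0,1)$. On $(1,2)$ it is $2x-3$ for $t<\frac12$ and $-1$ for $t>\frac12$. For $\frac12<t<1$ and $j=|\cdot|$, the left-hand side of \eqref{eq:sharp} equals $4$ and the right-hand side equals $3+2t$. The two agree in the limit $t\downarrow\frac12$.

For the Neumann problem, \eqref{eq:reg} with $h=\psi=0$ and \eqref{eq:comparison} give $\|u'(t)\|_1\le2\|u_0\|_1/t$. This bound is stated in \cite[Theorem 3.15]{GM} without the factor $2$, but the factor is needed. On $\Omega=(0,1)$, the solution with $u_0=\chi_{(0,\varepsilon)}$ is
\[
u(t)=\Big(1-\frac t\varepsilon\Big)\chi_{(0,\varepsilon)}+\frac t{1-\varepsilon}\,\chi_{(\varepsilon,1)}\qquad\text{for }t<\varepsilon(1-\varepsilon),
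\]
and $t\|u'(t)\|_1/\|u_0\|_1\to2(1-\varepsilon)$ as $t\uparrow\varepsilon(1-\varepsilon)$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ADM} L. Ambrosio and S. Di Marino, \emph{Equivalent definitions of $BV$ space and of total variation on metric measure spaces}, J. Funct. Anal. 266 (2014), 4150--4188.

\bibitem{APS} L. Ambrosio, E. Pasqualetto and N. Shanmugalingam, \emph{On the equivalence of BV notions in metric measure spaces}, arXiv:2606.22899.

\bibitem{ABCM0} F. Andreu, C. Ballester, V. Caselles and J. M. Maz\'on, \emph{Minimizing total variation flow}, Differential Integral Equations 14 (2001), 321--360.

\bibitem{ABCM} F. Andreu, C. Ballester, V. Caselles and J. M. Maz\'on, \emph{The Dirichlet problem for the total variation flow}, J. Funct. Anal. 180 (2001), 347--403.

\bibitem{ACM} F. Andreu, V. Caselles and J. M. Maz\'on, \emph{Parabolic Quasilinear Equations Minimizing Linear Growth Functionals}, Birkh\"auser, 2004.

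\bibitem{Anz} G. Anzellotti, \emph{Pairings between measures and bounded functions and compensated compactness}, Ann. Mat. Pura Appl. 135 (1983), 293--318.

\bibitem{BC1} Ph. B\'enilan and M. G. Crandall, \emph{Regularizing effects of homogeneous evolution equations}, in: Contributions to Analysis and Geometry, Johns Hopkins Univ. Press, 1981, 23--39.

\bibitem{BC2} Ph. B\'enilan and M. G. Crandall, \emph{Completely accretive operators}, in: Semigroup Theory and Evolution Equations, Dekker, 1991, 41--75.

\bibitem{Brezis} H. Brezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, 1973.

\bibitem{BCC} V. Buffa, M. Collins and C. Pacchiano Camacho, \emph{Existence of parabolic minimizers to the total variation flow on metric measure spaces}, arXiv:2004.09243.

\bibitem{BCM} V. Buffa, G. E. Comi and M. Miranda Jr., \emph{On BV functions and essentially bounded divergence-measure fields in metric spaces}, Rev. Mat. Iberoam. 38 (2022), 883--946.

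\bibitem{DM} S. Di Marino, \emph{Sobolev and BV spaces on metric measure spaces via derivations and integration by parts}, arXiv:1409.5620.

\bibitem{Gig} N. Gigli, \emph{Nonsmooth differential geometry: an approach tailored for spaces with Ricci curvature bounded from below}, Mem. Amer. Math. Soc. 251 (2018), no. 1196.

\bibitem{GM1} W. G\'orny and J. M. Maz\'on, \emph{On the $p$-Laplacian evolution equation in metric measure spaces}, arXiv:2103.13373.

\bibitem{GM2} W. G\'orny and J. M. Maz\'on, \emph{The Anzellotti--Gauss--Green formula and least gradient functions in metric measure spaces}, arXiv:2105.00432.

\bibitem{GM} W. G\'orny and J. M. Maz\'on, \emph{The Neumann and Dirichlet problems for the total variation flow in metric measure spaces}, arXiv:2105.11424. Statements and numbering refer to the arXiv version.

\bibitem{HM} D. Hauer and J. M. Maz\'on, \emph{Regularizing effect of homogeneous evolution equations: case homogeneous order zero}, arXiv:1901.08691.

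\bibitem{HKST} J. Heinonen, P. Koskela, N. Shanmugalingam and J. T. Tyson, \emph{Sobolev Spaces on Metric Measure Spaces}, Cambridge Univ. Press, 2015.

\bibitem{IMT} N. Igbida, J. M. Maz\'on and J. Toledo, \emph{Evolution problem for the $1$-Laplacian with mixed boundary conditions}, arXiv:2508.01809.

\bibitem{KS} J. Kinnunen and C. Scheven, \emph{On the definition of solution to the total variation flow}, arXiv:2106.05711.

\bibitem{LS} P. Lahti and N. Shanmugalingam, \emph{Trace theorems for functions of bounded variation in metric spaces}, J. Funct. Anal. 274 (2018), 2754--2791.

\bibitem{LSe} M. Latorre and S. Segura de Le\'on, \emph{The inhomogeneous total variation flow with $L^1$-data}, arXiv:2603.23035.

\bibitem{MSS} L. Mal\'y, N. Shanmugalingam and M. Snipes, \emph{Trace and extension theorems for functions of bounded variation}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 18 (2018), 313--341.

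\bibitem{Mir} M. Miranda Jr., \emph{Functions of bounded variation on ``good'' metric spaces}, J. Math. Pures Appl. 82 (2003), 975--1004.

\bibitem{MP} S. Moll and F. Petitta, \emph{Large solutions for nonlinear parabolic equations without absorption terms}, arXiv:1409.8476.

\bibitem{ROF} L. Rudin, S. Osher and E. Fatemi, \emph{Nonlinear total variation based noise removal algorithms}, Phys. D 60 (1992), 259--268.

\bibitem{SS} C. Scheven and T. Schmidt, \emph{BV supersolutions to equations of $1$-Laplace and minimal surface type}, J. Differential Equations 261 (2016), 1904--1932.

\end{thebibliography}

\end{document}
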